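\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\coker}{\mathrm{coker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{HypS}{Hypothesis~$\spadesuit$}
\newtheorem*{ThmA}{Theorem A}
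\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Pfaffian proof of Perrin-Riou's Heegner point main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11F33 (Secondary)}
\keywords{Iwasawa theory, Heegner points, Selmer groups, Pfaffians}

\begin{abstract}
Let $E/\bQ$ be an elliptic curve, $p>3$ a good ordinary prime, and $K$ an imaginary quadratic field satisfying the generalized Heegner hypothesis. Burungale, Castella and Kim proved Perrin-Riou's Heegner point main conjecture for $(E,p,K)$ under conditions on $E[p]$.

We give a simpler proof under the same conditions. The dual Selmer group is the cokernel of an alternating matrix over the Iwasawa algebra, and the reciprocity laws of Bertolini--Darmon turn out to be the row expansions of its Pfaffians. This identifies the Heegner class with the vector of submaximal Pfaffians. Both divisibilities follow at once, without the general theory of Kolyvagin systems or bipartite Euler systems.
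\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Heegner point main conjecture}\label{subsec:conj}

Fix an elliptic curve $E/\bQ$ with conductor $N$, and a prime $p>3$ of good ordinary reduction. Fix also an imaginary quadratic field $K$ whose discriminant satisfies
\begin{equation}\label{disc}
(D_K,2Np)=1,\qquad D_K\neq -3.\tag{disc}
\end{equation}
Then $N=N^+N^-$, where $N^+$ collects the primes split in $K$ and $N^-$ the inert ones. Writing $\nu(m)$ for the number of prime factors of $m$, we suppose that
\begin{equation}\label{heeg}
\text{$N^-$ is squarefree and $\nu(N^-)$ is even.}\tag{Heeg}
\end{equation}

Let $K_\infty=\bigcup_nK_n$ be the anticyclotomic $\bZ_p$-extension, with $[K_n:K]=p^n$, and put $\Lambda=\bZ_p[[\Gal(K_\infty/K)]]$. The conjecture concerns the $\Lambda$-modules
\[
\cS=\varprojlim_n\varprojlim_j\Sel_{p^j}(E/K_n),\qquad
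\cX=\Bigl(\varinjlim_n\Sel_{p^\infty}(E/K_n)\Bigr)^\vee,
\]
where $\vee$ is the Pontryagin dual.

The curve $E$ is a quotient of the Jacobian of the Shimura curve $X_{N^+,N^-}$ of discriminant $N^-$ and level $N^+$. As usual, the quotient map is normalized to be surjective on $p$-adic Tate modules; this is possible when $E[p]$ is irreducible. A compatible sequence of CM points of conductors $p^k$ gives points $y_k\in E(H_{p^k})\otimes\bZ_p$ over the ring class fields $H_{p^k}$. If $\alpha$ is the unit root of $x^2-a_px+p$, the points $\alpha^{-k}(y_k-\alpha^{-1}y_{k-1})$ are norm-compatible, and their traces to the fields $K_n$ define the \emph{Heegner class} $\kappa_\infty\in\cS$. The following conjecture is due to Perrin-Riou \cite{PR}, and to Howard \cite{How04b} when $N^-\neq1$.

\begin{conj}[Heegner point main conjecture]\label{conj}
The modules $\cS$ and $\cX$ have rank one, and there is a finitely generated torsion $\Lambda$-module $M$ such that:
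\begin{itemize}
\item[(i)] $\cX$ is pseudo-isomorphic to $\Lambda\oplus M\oplus M$;
\item[(ii)] $\Char_\Lambda(M)=\Char_\Lambda(M)^\iota=\Char_\Lambda(\cS/\Lambda\kappa_\infty)$, where $\iota$ is the involution of $\Lambda$ that inverts the elements of $\Gal(K_\infty/K)$.
\end{itemize}
\end{conj}

Cornut and Vatsal \cite{CV} showed that $\kappa_\infty\neq0$. Following Bertolini \cite{Ber}, Howard \cite{How04a,How04b} then obtained everything except one divisibility in (ii). For $p$ split in $K$, the first cases of the equality are due to Wan \cite{Wan} and Castella \cite{Cas}. Burungale, Castella and Kim \cite{BCK} treated split and inert primes together, by combining Howard's theory of bipartite Euler systems \cite{How06} with W.~Zhang's work on Kolyvagin's conjecture \cite{Zha}. Other proofs, under varying hypotheses, were given by Zanarella \cite{Zan} and Bertolini--Longo--Venerucci \cite{BLV}, and for split $p$ by Sweeting \cite{Swe} and Burungale--Castella--Skinner \cite{BCS}. See \cite{CS,DLV} for recent refinements.

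Each of these proofs of the conjecture relies on an Euler system bound for Selmer groups over discrete valuation rings. The bound is carried over to $\Lambda$ by the method of Mazur--Rubin \cite{MR04}, which specializes at primes approaching a given height one prime and controls the resulting errors. In this paper we omit both steps, and instead compute $\kappa_\infty$ directly from a presentation of $\cX$.

\subsection{Statement of the main results}

Write $\rhobar:G_\bQ\to\mathrm{Aut}(E[p])$ for the residual representation. We use the ramification conditions of \cite{Zha,BCK}.

\begin{HypS}\hfill
\begin{itemize}
\item[(i)] $\rhobar$ is ramified at each prime $\ell\Vert N^+$.
\item[(ii)] $\rhobar$ is ramified at each prime $\ell\mid N^-$ with $\ell^2\equiv1\pmod p$.
\item[(iii)] Either $N$ is squarefree, or $\rhobar$ is ramified at some $\ell\mid N^-$, or at least two primes divide $N^+$ exactly.
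\end{itemize}
\end{HypS}

The prime $p$ is called \emph{non-anomalous} if the reduction of $E$ has no point of order $p$ over the residue fields of $K$ above $p$. Our aim is a new proof of \cite[Thm.~A]{BCK}.

\begin{ThmA}
Let $(E,p,K)$ be as in \S\ref{subsec:conj}, and suppose that:
\begin{itemize}
\item Hypothesis~$\spadesuit$ holds,
\item $\rhobar$ is surjective,
\item $p$ is non-anomalous.
\end{itemize}
Then Conjecture~\ref{conj} is true.
\end{ThmA}

We deduce it from an exact formula. For an alternating matrix $B$ of odd size $r$, let $v(B)$ be the column vector whose $i$-th entry is $(-1)^{i-1}$ times the Pfaffian of $B$ with its $i$-th row and column deleted.

\begin{ThmB}
Under the hypotheses of Theorem~A, the integer $r=\dim_{\bF_p}\Sel_p(E/K)$ is odd. There are an alternating matrix $B\in\mathrm{M}_r(\Lambda)$ and isomorphisms
\[
\cX\simeq\coker(B),\qquad \cS\simeq\ker(B),
\]
the second of which takes $\kappa_\infty$ to $v(B)$.
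\end{ThmB}

For example, if $r=3$ and $B$ has entries $a,b,c$ above the diagonal, then $\kappa_\infty=(c,-b,a)$, and the ideals in Conjecture~\ref{conj}(ii) are generated by $\gcd(a,b,c)$.

We prove both theorems for newforms with arbitrary coefficients, which is the generality of \cite[Thm.~3.2]{BCK}. For split $p$, Theorem~A implies the main conjecture for the $p$-adic $L$-function of Bertolini--Darmon--Prasanna by \cite[Thm.~5.2]{BCK}. We have nothing to add to that deduction.

\subsection{Outline of the proofs}

Work modulo $p^n$ over $K_n$, and choose $r$ admissible primes that together detect $\Sel_p(E/K)$. By global duality, the Selmer group relaxed at these primes is the graph of an $r\times r$ matrix $B$, and complex conjugation shows that $B$ is alternating (Proposition~\ref{prop:matrix}). Raising the level at all $r$ primes gives a newform with trivial Selmer group, whose theta element is therefore a unit (Proposition~\ref{prop:unit}).

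Now remove the primes from the level one at a time. The reciprocity laws tie each Heegner class or theta element to the preceding ones, by the same recursion that computes the Pfaffians of $B$ starting from the empty Pfaffian $1$. Over a domain this recursion has only one solution up to units (Lemma~\ref{lem:pf}), and compactness lets us pass to the domain $\Lambda$. This proves Theorem~B. Theorem~A follows by linear algebra.

Three deep results are imported, all of which are also used in \cite{BCK}:
\begin{itemize}
\item the reciprocity laws of Bertolini--Darmon \cite{BD05};
\item the rank zero Birch and Swinnerton-Dyer formula of Kato and Skinner--Urban \cite{SU}, together with the formulas of Gross and Ribet--Takahashi;
\item the nonvanishing theorem of Cornut--Vatsal.
\end{itemize}
We do not simplify these results, and none of them bounds a Selmer group over $K_\infty$. What we replace is the whole passage from them to Conjecture~\ref{conj}. In particular, we do not use Howard's divisibility, his rigidity theorem and the graph of core vertices, control theorems at height one primes, the Cassels--Tate pairing, or any result of \cite{BCK}.

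Several ideas in the argument are borrowed. Killing the residual Selmer group by level raising and then applying \cite{SU} is Zhang's strategy, which \cite{BCK} and \cite{BLV} also follow. Free relaxed Selmer groups go back to Bertolini--Darmon \cite{BD94,BD05}. Mazur and Rubin \cite{MR05} present Selmer modules by skew-Hermitian matrices, and the twist of the pairing by complex conjugation appears in \cite{How04a,Nek}. The limit over varying auxiliary primes is a simple case of Taylor--Wiles patching. It was brought to this subject, with ultraproducts, by Sweeting \cite{Swe}, whose streamlined version of Howard's theory is the closest precedent for our method. Stark systems \cite{MR16} give an analogous picture with minors in place of Pfaffians. The step that appears to be new is Lemma~\ref{lem:pf}, which solves the reciprocity laws in closed form.

\section{Selmer groups}\label{sec:sel}

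Let $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ be a newform, let $p\nmid6N$, and let $K$ satisfy \eqref{disc} and \eqref{heeg}. Let $A_f/\bQ$ be an abelian variety attached to $f$, with an action of the ring of integers of the Hecke field. Fix a prime $\wp\mid p$ of that ring, with completion $\sO$, uniformizer $\varpi$ and residue field $\bF$. Let $T$ be the $\wp$-adic Tate module of $A_f$, and put
\[
W_j=T/\varpi^jT\simeq A_f[\wp^j].
\]
Let $\rhobar$ be the representation on $W_1$, and $\rhobar_0$ its model over the subfield of $\bF$ generated by the $a_n$. \emph{From now on we assume the following:}
\begin{itemize}
\item $f$ is ordinary at $\wp$, so that $x^2-a_px+p$ has a root $\alpha\in\sO^\times$;
\item Hypothesis~$\heartsuit$, which consists of (i)--(iii) of Hypothesis~$\spadesuit$ together with
\begin{itemize}
\item[(iv)] $\rH^0(\bQ_\ell,W_1)=\rH^1(\bQ_\ell,W_1)=0$ whenever $\ell^2\mid N^+$;
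\end{itemize}
\item $\rhobar_0$ is surjective;
\item $p$ is non-anomalous: $\alpha\not\equiv1\pmod\wp$ if $p$ is split in $K$, and $\alpha^2\not\equiv1\pmod\wp$ if $p$ is inert.
\end{itemize}
For elliptic curves (iv) is automatic \cite[Lem.~5.1(2)]{Zha}, so these are then the hypotheses of Theorem~A.

Put $G_n=\Gal(K_n/K)$, $\Lambda_n=(\sO/\varpi^n)[G_n]$ and $\Lambda=\varprojlim_n\Lambda_n$. Fix a complex conjugation $\tau\in G_\bQ$. In any ring, $a\doteq b$ means that $a$ is a unit multiple of $b$.

\subsection{$p$-adic Selmer groups}

For a finite extension $F$ of $\bQ_\ell$, let $\rH^1_f(F,W_j)$ be the image of the Kummer map. Fix a perfect alternating $G_\bQ$-equivariant pairing $T\times T\to\sO(1)$. The resulting Tate pairing on $\rH^1(F,W_j)$, with values in $\sO/\varpi^j$, is perfect and symmetric, and $\rH^1_f(F,W_j)$ is its own annihilator.

Let $\Sel(K_n,W_j)$ be the Selmer group defined by these local conditions, and put
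\[
S_n=\Sel(K_n,W_n),\qquad \cS=\varprojlim_nS_n,\qquad \cX=\bigl(\varinjlim_nS_n\bigr)^\vee.
\]
The first limit is taken along corestrictions and the projections $W_{n+1}\to W_n$, and the second along restrictions and the inclusions $W_n\to W_{n+1}$. For elliptic curves these are the modules of the introduction. We let $\Lambda$ act on Pontryagin duals by $(ax)(s)=x(as)$. The other convention gives an isomorphic module, because $\tau$ induces an isomorphism
\begin{equation}\label{eq:iota}
\cX\simeq\cX^\iota.
\end{equation}
The class $\kappa_\infty\in\cS$ is defined as in \S\ref{subsec:conj}, using a parametrization scaled so that the map $\mathrm{Ta}_p(\mathrm{Jac}\,X_{N^+,N^-})\otimes\sO\to T$ is onto.

\begin{lem}\label{lem:local}
Let $n\leqslant n'$ and $j\leqslant j'$. Let $F\subset F'$ be the completions of $K_n\subset K_{n'}$ at a finite place $w$.
\begin{itemize}
\item[(a)] If $w\nmid pN^-$, every unramified class in $\rH^1(F,W_j)$ lies in $\rH^1_f(F,W_j)$.
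\item[(b)] A class in $\rH^1(F,W_j)$ lies in $\rH^1_f$ if and only if its image in $\rH^1(F',W_{j'})$ does.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $\rH^1(F,W_j)/\rH^1_f=\rH^1(F,A_f)[\wp^j]$. Inert primes other than $p$ split completely in $K_\infty/K$. So if $w\mid N^-$ then $F'=F$, and (b) is clear.

If $w\nmid pN^-$, then $F'/F$ is unramified, and both claims follow once we know that $\rH^1(F^\unr/F,A_f)$ has no $\wp$-torsion. This group is $\rH^1(F^\unr/F,\Phi)$, where $\Phi$ is the component group of the N\'eron model \cite[Prop.~I.3.8]{Mil}. We have $\Phi[\wp]=0$ if $w\nmid N$, and also, by $\heartsuit$(i), if $w$ lies over a prime $\ell\Vert N^+$. If $w$ lies over $\ell$ with $\ell^2\mid N^+$, then $\rH^0(F,W_1)=0$ by $\heartsuit$(iv), since $F/\bQ_\ell$ is a Galois $p$-extension. Duality and the Euler characteristic formula give $\rH^1(F,W_1)=0$, so $\rH^1(F,A_f)[\wp]=0$.

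If $w\mid p$, reduction gives an exact sequence $0\to W_j^+\to W_j\to W_j^-\to0$, where $W_j^-$ is unramified and the Frobenius of $\bQ_p$ acts on it by $\alpha$. As $p$ is non-anomalous, $W_j^-$ has no invariants over $F$ or $F'$, and hence no unramified cohomology. A Kummer class has unramified image in $\rH^1(F,W_j^-)$, so it comes from $\rH^1(F,W_j^+)$. The image of the latter group is isotropic, while $\rH^1_f$ is its own annihilator. Therefore
\begin{equation}\label{eq:greenberg}
\rH^1_f(F,W_j)=\ker\bigl(\rH^1(F,W_j)\to\rH^1(F,W_j^-)\bigr).
\end{equation}
The absence of invariants makes $\rH^1(F,W_j^-)\to\rH^1(F',W_{j'}^-)$ injective, and (b) follows.
\end{proof}

By \eqref{eq:greenberg}, $\cS$ and $\cX$ agree with the modules defined by ordinary local conditions in \cite{BCK}.

\subsection{Residual Selmer groups}

As in \cite{BD05}, a prime $q\nmid Np$ is \emph{$n$-admissible} if it is inert in $K$, $q^2\not\equiv1\pmod p$, and $a_q\equiv\pm(q+1)\pmod{\varpi^n}$. Let $\cN_n$ be the set of squarefree products of such primes. An $n$-admissible prime is also $j$-admissible for $j\leqslant n$.

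For such a prime $q$, the Frobenius of $K_q$ has eigenvalues $1$ and $q^2$ on $W_n$. These are distinct modulo $p$, so $W_n\simeq\sO/\varpi^n\oplus(\sO/\varpi^n)(1)$ over $K_q$. Correspondingly
\begin{equation}\label{eq:split}
\rH^1(K_q,W_n)=\rH^1_\unr(K_q,W_n)\oplus\rH^1_\ord(K_q,W_n).
\end{equation}
Both summands are free of rank one over $\sO/\varpi^n$, by class field theory and Kummer theory. Both are isotropic, and the first is $\rH^1_f$. Since $q$ splits completely in $K_n/K$, the group
\[
\rH^1(K_{n,q},W_n):=\bigoplus_{w\mid q}\rH^1(K_{n,w},W_n)\simeq\rH^1(K_q,W_n)\otimes_\sO\Lambda_n
\]
is likewise a sum $\rH^1_\unr\oplus\rH^1_\ord$ of two free $\Lambda_n$-modules of rank one.

For $m\in\cN_j$, define $\Sel_m(K_n,W_j)$ by replacing $\rH^1_f$ with $\rH^1_\ord$ at the primes above $m$. Define $\Sel^m(K_n,W_j)$ by imposing no condition at those primes.

\begin{lem}\label{lem:control}
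We have $\cX\otimes_\Lambda\Lambda_n\simeq S_n^\vee$. If $m\in\cN_n$ and $\Sel_m(K,W_1)=0$, then $\Sel_m(K_n,W_n)=0$.
\end{lem}

\begin{proof}
Since $\rH^0(K_\infty,W_1)=0$, for $n\leqslant n'$ and $j\leqslant j'$ we have
\[
\rH^1(K_n,W_j)\simeq\rH^1(K_{n'},W_{j'})^{\Gal(K_{n'}/K_n)}[\varpi^j].
\]
By Lemma~\ref{lem:local}(b) and \eqref{eq:split}, the same holds with $\Sel_m$ in place of $\rH^1$, for $m\in\cN_{j'}$. Taking $m=1$ and letting $n',j'\to\infty$ gives the first claim. It also follows that $\Sel_m(K,W_1)$ is the socle of the finite $\Lambda$-module $\Sel_m(K_n,W_n)$, which gives the second.
\end{proof}

Put $r=\dim_\bF\Sel(K,W_1)$.

\begin{lem}\label{lem:kill}
For every $n$ there is $Q\in\cN_n$ with $\nu(Q)=r$ and $\Sel_Q(K,W_1)=0$.
\end{lem}

\begin{proof}
We first recall from \cite[Thm.~3.2]{BD05} why a nonzero $c\in\rH^1(K,W_1)$ has nonzero localization at some $n$-admissible prime. Choose $\epsilon=\pm1$ with $c'=c+\epsilon\tau c\neq0$, and let $\zeta\in\bZ_p^\times$ be the Teichm\"uller lift of $2$. By \eqref{disc}, $K\not\subset\bQ(W_n)$. Lifting elements of order prime to $p$ from the image of $\rhobar_0$, we find an element of $G_K$ acting on $W_n$ by $-1$, and an element $\gamma\in G_\bQ\smallsetminus G_K$ with eigenvalues $\epsilon,\epsilon\zeta$ on $W_n$. The first shows that $\rH^1(L/K,W_1)=0$ for $L=K(W_n)$. So $c'(G_L)$ is nonzero, and it spans $W_1$ by irreducibility. For $h\in G_L$,
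\[
c\bigl((h\gamma)^2\bigr)=c(h)+c(\gamma h\gamma^{-1})+c(\gamma^2)\equiv c'(h)+c(\gamma^2)\pmod{(\gamma^2-1)W_1}.
\]
Choose $h$ so that this is nonzero in $W_1/(\gamma^2-1)W_1$. A prime $q$ with Frobenius $h\gamma$ in a sufficiently large finite extension is then $n$-admissible, and $\loc_q(c)\neq0$.

Using this $r$ times, we obtain $Q=q_1\cdots q_r\in\cN_n$ for which
\begin{equation}\label{eq:detect}
\Sel(K,W_1)\longrightarrow\bigoplus_i\rH^1_\unr(K_{q_i},W_1)
\end{equation}
is an isomorphism. Let $c\in\Sel_Q(K,W_1)$. By global reciprocity, its image in $\bigoplus_i\rH^1_\ord(K_{q_i},W_1)$ is orthogonal to the image of \eqref{eq:detect}, and so vanishes. Thus $c$ lies in the kernel of \eqref{eq:detect}, and $c=0$.
\end{proof}

\subsection{The Selmer matrix}\label{subsec:matrix}

Fix $n\geqslant1$, and let $Q=q_1\cdots q_r$ be as in Lemma~\ref{lem:kill}. Let $(\ ,\ )_i$ be the sum of the local Tate pairings on $\rH^1(K_{n,q_i},W_n)$. It is perfect, symmetric and invariant under the dihedral group $\Gal(K_n/\bQ)$. Set
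\[
\langle x,y\rangle_i=\sum_{\sigma\in G_n}(x,\sigma\tau y)_i\,\sigma\in\Lambda_n.
\]
This is $\Lambda_n$-linear in $x$, and it is symmetric because $(\sigma\tau)^2=1$. It is thus a perfect symmetric $\Lambda_n$-bilinear form. The summands $\rH^1_\unr$ and $\rH^1_\ord$ are stable under $\tau$, so they remain isotropic. We can therefore choose generators $e_i$ of $\rH^1_\unr$ and $e_i'$ of $\rH^1_\ord$ with $\langle e_i,e_i'\rangle_i=1$.

For $1\leqslant k\leqslant n$, the images of $e_i,e_i'$ under corestriction and $W_n\to W_k$ form a $\Lambda_k$-basis of $\rH^1(K_{k,q_i},W_k)$. Define
\[
u,\partial:\Sel^Q(K_k,W_k)\longrightarrow\Lambda_k^r
\qquad\text{by}\qquad
\loc_{q_i}(c)=u(c)_i\,e_i+\partial(c)_i\,e_i'.
\]
These maps are compatible with the projections $\Lambda_{k+1}\to\Lambda_k$. Their kernels are $\Sel_Q(K_k,W_k)$ and $S_k$, respectively.

\begin{prop}\label{prop:matrix}
For every $k\leqslant n$ the map $u$ is an isomorphism. There is an alternating matrix $B\in\mathrm{M}_r(\Lambda_n)$ such that $\partial=Bu$ for all $k\leqslant n$. In particular, $u$ identifies $S_k$ with the kernel of $B$ on $\Lambda_k^r$.
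\end{prop}

\begin{proof}
By Lemma~\ref{lem:control}, $u$ is injective. By Poitou--Tate duality \cite[Thm.~2.3.4]{MR04}, the image of $\Sel^Q(K_k,W_k)$ in $\bigoplus_i\rH^1(K_{k,q_i},W_k)\simeq\Lambda_k^{2r}$ is its own annihilator under the sum of the local pairings. This image therefore has $\#\Lambda_k^r$ elements, and $u$ is bijective.

Take $k=n$ and put $B=\partial u^{-1}$. The group $\Sel^Q(K_n,W_n)$ is stable under $\Gal(K_n/\bQ)$, so each of its elements $c$ satisfies
\[
0=\sum_i\langle\loc_{q_i}(c),\loc_{q_i}(c)\rangle_i=2\,u(c)^{\mathrm t}Bu(c).
\]
Hence $B$ is alternating. Finally, $\Sel^Q(K_n,W_n)\to\Sel^Q(K_k,W_k)$ is onto because $\Lambda_n^r\to\Lambda_k^r$ is, so $\partial=Bu$ holds at level $k$ too.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

The notation and assumptions of \S\ref{sec:sel} remain in force. Theorem~B is the case of rational coefficients in the following statement.

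\begin{thm}\label{thm:pf}
The integer $r$ is odd. There are an alternating $B\in\mathrm{M}_r(\Lambda)$ and isomorphisms $\cX\simeq\coker(B)$ and $\cS\simeq\ker(B)$, the second of which takes $\kappa_\infty$ to $v(B)$.
\end{thm}

We begin with the two automorphic inputs. For $m\in\cN_1$ write $X_m=X_{N^+,N^-m}$. This is a Shimura curve if $\nu(m)$ is even, and a finite Shimura set if $\nu(m)$ is odd. In the second case, let $x_K\in\bZ[X_m]$ be the sum of the translates under $\mathrm{Pic}(\mathcal O_K)$ of a CM point of conductor one.

A \emph{level raising of $f$ at $m$} is a newform $g\in S_2(\Gamma_0(Nm))$, with coefficients embedded in $\overline{\bZ}_p\supset\sO$, such that $a_\ell(g)$ and $a_\ell$ agree in $\overline{\bF}_p$ for all primes $\ell\nmid m$. For $\nu(m)$ odd, we let $\phi_g:X_m\to\overline{\bZ}_p$ be its Jacquet--Langlands transfer, scaled to have nonzero reduction.

\begin{thm}[Bertolini--Darmon]\label{thm:rec}
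Let $Q\in\cN_n$. For the divisors $m$ of $Q$ there are elements
\[
\kappa(m)\in\Sel_m(K_n,W_n)\quad(\nu(m)\text{ even}),\qquad
\lambda(m)\in\Lambda_n\quad(\nu(m)\text{ odd}),
\]
such that $\kappa(1)$ is the image of $\kappa_\infty$ and the following hold.
\begin{itemize}
\item[(a)] If $\nu(m)$ is even and $q\mid m$, then $\loc_q\kappa(m)\doteq\lambda(m/q)$ in $\rH^1_\ord(K_{n,q},W_n)\simeq\Lambda_n$.
\item[(b)] If $\nu(m)$ is even and $q\mid Q/m$, then $\loc_q\kappa(m)\doteq\lambda(mq)$ in $\rH^1_\unr(K_{n,q},W_n)\simeq\Lambda_n$.
\item[(c)] If $\nu(m)$ is odd and $g$ is a level raising of $f$ at $m$, then $\lambda(m)$ is a unit if and only if $\phi_g(x_K)$ is.
\end{itemize}
\end{thm}

Parts (a) and (b) are the reciprocity laws of \cite[Thms.~4.1 and 4.2]{BD05}, as extended in \cite{PW} and \cite[Thms.~5.1 and 5.5]{CH}. Part (c) is evaluation at the trivial character. The running hypotheses of those papers differ from ours, so Appendix~\ref{app} recalls the construction and checks the statement in our setting.

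The next proposition is the argument of \cite[\S7]{Zha}, applied to a form with trivial Selmer group.

\begin{prop}\label{prop:unit}
If $Q\in\cN_n$ and $\Sel_Q(K,W_1)=0$, then $\nu(Q)$ is odd and $\lambda(Q)\in\Lambda_n^\times$.
\end{prop}

\begin{proof}
By Ribet and Diamond--Taylor, $f$ has a level raising $g$ at $Q$ \cite[Thm.~2.1]{Zha}. Let $\wp'$ be the chosen prime of its Hecke field. Then $g$ is ordinary at $\wp'$, and it satisfies Hypothesis~$\heartsuit$ because the primes dividing $Q$ are not $\pm1$ modulo $p$. After extension of scalars, the Kummer conditions of $A_g[\wp']$ are those of $W_1$ away from $Q$, and are $\rH^1_\ord$ at the primes dividing $Q$ (\cite{GP}, \cite[Thm.~5.2]{Zha}). Hence $\Sel_{\wp'}(A_g/K)=0$, and so $\Sel_{\wp'^\infty}(A_g/K)=0$.

The representation $\rhobar$ is ramified at some prime $\ell\Vert N$. For squarefree $N$ this follows from level lowering \cite{Rib}, and otherwise from $\heartsuit$(i) and (iii). Now we apply the theorem of Kato and Skinner--Urban in the form \cite[Thm.~7.1]{Zha}. It concerns a good ordinary newform whose residual image contains $\mathrm{SL}_2(\bF_p)$ and which has such a ramified prime. It says that if the Selmer group is finite, then $L(g/K,1)\neq0$ and
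\begin{equation}\label{eq:SU}
\ord_{\wp'}\bigl(L(g/K,1)/\Omega_g^{\mathrm{can}}\bigr)=\mathrm{length}\,\Sel_{\wp'^\infty}(A_g/K)+\sum_{\ell\mid NQ}t_g(\ell).
\end{equation}
Here $\Omega_g^{\mathrm{can}}$ is the canonical period, and $t_g(\ell)$ is the length of the $\wp'$-part of the Tamagawa factors of $A_g/K$ above $\ell$. The sign of the functional equation of $L(g/K,s)$ is $-(-1)^{\nu(N^-Q)}$, so $\nu(Q)$ is odd.

Gross's formula expresses the left side of \eqref{eq:SU} as $2\,\ord_{\wp'}\phi_g(x_K)$ plus the valuation of a ratio of periods $\eta_{g,N^+,N^-Q}$ \cite[\S6]{Zha}. Under Hypothesis~$\heartsuit$ the latter valuation is $\sum_{\ell\mid N^-Q}t_g(\ell)$, by the theorem of Ribet--Takahashi, Khare and Pollack--Weston \cite[Thm.~6.4]{Zha}. It follows that
\[
2\,\ord_{\wp'}\phi_g(x_K)=\sum_{\ell\mid N^+}t_g(\ell).
\]
The right side is zero by $\heartsuit$(i) and (iv), as in the proof of Lemma~\ref{lem:local}. We conclude by Theorem~\ref{thm:rec}(c).
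\end{proof}

We now write the reciprocity laws in the coordinates of \S\ref{subsec:matrix}. In what follows, $I$ denotes a subset of $[r]=\{1,\dots,r\}$ of even size, and $J$ a subset of odd size.

\begin{defn}\label{def:system}
A \emph{reciprocity system} over a commutative ring $R$ consists of an alternating matrix $B\in\mathrm{M}_r(R)$, scalars $\lambda_I\in R$ and vectors $z_J\in R^r$, such that $\lambda_\emptyset\in R^\times$ and
\begin{align}
(z_J)_i&\doteq\lambda_{J\smallsetminus\{i\}}, & (Bz_J)_i&=0 && \text{for } i\in J,\label{eq:in}\\
(z_J)_i&=0, & (Bz_J)_i&\doteq\lambda_{J\cup\{i\}} && \text{for } i\notin J.\label{eq:out}
\end{align}
\end{defn}

Every alternating matrix $B$ belongs to such a system. Let $B_I$ be its principal submatrix indexed by $I$, with $\Pf(B_\emptyset)=1$. For $J=\{j_1<\dots<j_s\}$, let $v_J\in R^r$ be the vector supported on $J$ with
\[
(v_J)_{j_k}=(-1)^{k-1}\Pf(B_{J\smallsetminus\{j_k\}}).
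\]
Expansion along the first row shows that $(Bv_J)_i$ is the Pfaffian of the matrix formed from the rows and columns $i,j_1,\dots,j_s$ of $B$. This is $0$ if $i\in J$, and $\pm\Pf(B_{J\cup\{i\}})$ if $i\notin J$. So the scalars $\Pf(B_I)$ and the vectors $v_J$ satisfy \eqref{eq:in} and \eqref{eq:out}. The key observation is that over a domain there is no other solution.

\begin{lem}\label{lem:pf}
In a reciprocity system over an integral domain $R$, we have $\lambda_I\doteq\Pf(B_I)$ and $z_J\in R^\times v_J$ for all $I$ and $J$.
\end{lem}

\begin{proof}
We use induction on the size of the subset, starting from $\lambda_\emptyset\doteq1$.

Given $J$, the induction hypothesis shows that $(z_J)_i\doteq(v_J)_i$ for every $i$. If $v_J=0$, then $z_J=0$. Otherwise choose $j\in J$ with $(v_J)_j\neq0$, and $c\in R^\times$ with $(z_J)_j=c(v_J)_j$. The vector $z_J-cv_J$ is supported on $J\smallsetminus\{j\}$, and by \eqref{eq:in} it is killed by $B_{J\smallsetminus\{j\}}$. This matrix has determinant $(v_J)_j^2\neq0$, so $z_J=cv_J$.

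Given $I\neq\emptyset$, choose $i\in I$ and put $J=I\smallsetminus\{i\}$. Then $\lambda_I\doteq(Bz_J)_i\doteq(Bv_J)_i=\pm\Pf(B_I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
By Lemma~\ref{lem:kill} and Proposition~\ref{prop:unit}, $r$ is odd. For $n\geqslant1$, let $\mathcal D_n$ be the finite set whose elements consist of:
\begin{itemize}
\item a reciprocity system $(B,\lambda_I,z_J)$ over $\Lambda_n$;
\item $\Lambda$-linear isomorphisms $S_k\simeq\ker(B\mid\Lambda_k^r)$ for $1\leqslant k\leqslant n$, compatible with the maps from level $k+1$ to level $k$, which take the image of $\kappa_\infty$ to the image of $z_{[r]}$.
\end{itemize}
These data make no mention of auxiliary primes, and reduction gives maps $\mathcal D_{n+1}\to\mathcal D_n$.

We claim that $\mathcal D_n$ is nonempty. Take $Q$, $u$ and $B$ as in \S\ref{subsec:matrix}. For a subset $P\subset[r]$ put $m_P=\prod_{i\notin P}q_i$, and set
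\[
\lambda_I=\lambda(m_I),\qquad z_J=u(\kappa(m_J)).
\]
This makes sense because $r$ is odd, and we have $Bz_J=\partial(\kappa(m_J))$. If $i\in J$, then $\kappa(m_J)$ is unramified at $q_i$, and Theorem~\ref{thm:rec}(b) gives \eqref{eq:in}. If $i\notin J$, then $\kappa(m_J)$ is ordinary at $q_i$, and Theorem~\ref{thm:rec}(a) gives \eqref{eq:out}. Moreover $\lambda_\emptyset=\lambda(Q)$ is a unit by Proposition~\ref{prop:unit}, and $z_{[r]}=u(\kappa(1))$. Proposition~\ref{prop:matrix} supplies the isomorphisms, which proves the claim.

An inverse limit of nonempty finite sets is nonempty, so we may choose an element of $\varprojlim\mathcal D_n$. It gives $B$, $\lambda_I$ and $z_J$ over $\Lambda$, and an isomorphism $\cS\simeq\ker(B)$ taking $\kappa_\infty$ to $z_{[r]}$. If $a,b\in\Lambda$ satisfy $a\doteq b$ in every $\Lambda_n$, then $a\doteq b$ in $\Lambda$, by the same principle applied to the sets $\{c\in\Lambda_n^\times:a=cb\}$. So we have a reciprocity system over the domain $\Lambda$. By Lemma~\ref{lem:pf}, $z_{[r]}$ is a unit multiple of $v_{[r]}=v(B)$, and we absorb the unit into the isomorphism.

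Finally, $\Lambda_n^\vee\simeq\Lambda_n$ and $B^{\mathrm t}=-B$. So Lemma~\ref{lem:control} gives
\[
\cX\otimes\Lambda_n\simeq\ker(B\mid\Lambda_n^r)^\vee\simeq\coker(B)\otimes\Lambda_n
\]
for every $n$. The isomorphisms between the outer terms again form an inverse system of nonempty finite sets, and hence $\cX\simeq\coker(B)$.
\end{proof}

\section{Proof of Theorem A}

We continue under the assumptions of \S\ref{sec:sel}. The following result contains Theorem~A.

\begin{thm}
The modules $\cS$ and $\cX$ and the class $\kappa_\infty$ attached to $(f,\wp,K)$ satisfy all the assertions of Conjecture~\ref{conj}. In particular,
\[
\Char_\Lambda(\cX_{\mathrm{tors}})=\Char_\Lambda(\cS/\Lambda\kappa_\infty)^2.
\]
\end{thm}

\begin{proof}
Let $B$ be as in Theorem~\ref{thm:pf}, and put $v=v(B)$. By Cornut--Vatsal \cite{CV} we have $\kappa_\infty\neq0$, so $v\neq0$. Hence $B$ has rank $r-1$, and $\cS$ and $\cX$ have rank one.

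Let $\mathfrak P$ be a height one prime of $\Lambda$. Over the discrete valuation ring $R=\Lambda_{\mathfrak P}$, the alternating matrix $B$ is congruent to the direct sum of a zero block of size one and blocks $\left(\begin{smallmatrix}0&d_i\\-d_i&0\end{smallmatrix}\right)$ with $d_i\neq0$. Thus
\[
\cX_{\mathfrak P}\simeq R\oplus\bigoplus_i(R/d_i)^2.
\]
As this holds for every $\mathfrak P$, the structure theorem shows that $\cX$ is pseudo-isomorphic to $\Lambda\oplus M\oplus M$, for a torsion module $M$ with $M_{\mathfrak P}\simeq\bigoplus_iR/d_i$. By \eqref{eq:iota}, $\Char_\Lambda(M)$ is stable under $\iota$.

The minors of $B$ of size $r-1$ generate the ideal $(\prod_id_i)^2$ of $R$. On the other hand, Cayley's identity for alternating matrices of odd size says that the adjugate of $B$ is $vv^{\mathrm t}$. So the entries of $v$ generate $(\prod_id_i)$. Since $\ker(B)_{\mathfrak P}$ is a direct summand of $R^r$ of rank one, we conclude that
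\[
\mathrm{length}_R(\cS/\Lambda\kappa_\infty)_{\mathfrak P}
=\min_j\ord_{\mathfrak P}(v_j)
=\sum_i\ord_{\mathfrak P}(d_i)
=\mathrm{length}_R(M_{\mathfrak P}).\qedhere
\]
\end{proof}

\appendix

\section{The reciprocity laws}\label{app}

Here we derive Theorem~\ref{thm:rec} from standard facts about Shimura curves. The argument is that of \cite[\S\S5--9]{BD05}, with multiplicity one used as in \cite{PW,Zha}. Nothing in it is new.

Fix $Q\in\cN_n$, and let $m$ run over the divisors of $Q$. Let $\mathbb T$ be the polynomial $\sO$-algebra on the Hecke operators $T_\ell$ for $\ell\nmid NQ$ and $U_\ell$ for $\ell\mid N$, and put
\[
\cI=(\varpi^n,\;T_\ell-a_\ell,\;U_\ell-a_\ell),\qquad\mathfrak m=(\varpi,\cI).
\]
If $\nu(m)$ is even, let $J_m$ be the Jacobian of $X_m$ and put $\cM_m=(\mathrm{Ta}_p(J_m)\otimes\sO)_{\mathfrak m}$. If $\nu(m)$ is odd, put $\cM_m=\sO[X_m]_{\mathfrak m}$.

The image $\mathbb T_m$ of $\mathbb T$ in $\mathrm{End}(\cM_m)$ contains the omitted Hecke operators. Indeed, for $q\mid m$ the operator $U_q$ is a sign determined by $\rhobar$. For $q\mid Q/m$, Chebotarev's theorem shows that $T_q$ lies in $\mathbb T_m$ and is congruent to $a_q$ modulo $\cI$. Whenever a divisor must have degree zero, we first apply $(T_\ell-\ell-1)/(a_\ell-\ell-1)$, for a prime $\ell\nmid NpQ$ at which the denominator is a unit. This operator is $1$ modulo $\cI$.

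We use four facts. In (F2) and (F3), $\nu(m)$ is even.

\begin{itemize}
\item[(F1)] \emph{Multiplicity one.} Under the assumptions of \S\ref{sec:sel}, $\cM_m/\mathfrak m$ has dimension two over $\bF$ if $\nu(m)$ is even, and one if $\nu(m)$ is odd. Consequently $\cM_m$ is free of that rank over $\mathbb T_m$. See \cite[Lem.~3.3 and the proof of Thm.~4.3]{Zha}, which rest on \cite{Hel} and \cite[\S6]{PW}.

\item[(F2)] \emph{Good reduction.} For $q\mid Q/m$, the supersingular points of $X_m$ modulo $q$ are rational over $\bF_{q^2}$ and are indexed by $X_{mq}$. The induced $\mathbb T$-linear map $\cM_{mq}\to(J_m(\bF_{q^2})\otimes\sO)_{\mathfrak m}$ is onto, by Ihara's lemma. See \cite[\S9]{BD05} and \cite{DT}.

\item[(F3)] \emph{Bad reduction.} For $\ell\mid N^-m$, the variety $J_m$ has split toric reduction over $K_\ell$. For $q\mid m$, the components of $X_m$ modulo $q$ are indexed by two copies of $X_{m/q}$. If $\Phi_q$ is the component group of $J_m$ at $q$, specialization of divisors identifies $(\Phi_q\otimes\sO)_{\mathfrak m}$ with the cokernel of the Laplacian $\left(\begin{smallmatrix}q+1&-T_q\\-T_q&q+1\end{smallmatrix}\right)$ on $\cM_{m/q}^2$. This is the theory of \v Cerednik--Drinfeld and Raynaud; see \cite[\S5]{BD05}.

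\item[(F4)] \emph{CM points.} Fix an orientation at $N^+$. Each $X_m$ carries sequences of CM points $x_k$ of conductor $p^k$ that are compatible, meaning that $x_k$ occurs in $T_px_{k+1}$. Such a sequence is unique up to $\Gal(H_{p^\infty}/K)$ and the Atkin--Lehner involutions at $N^-m$. It satisfies
\[
\mathrm{Tr}_{H_{p^{k+1}}/H_{p^k}}x_{k+1}=T_px_k-x_{k-1}\quad(k\geqslant1),\qquad
\mathrm{Tr}_{H_p/K}x_1=(T_p-1-\epsilon_p)x_K,
\]
where $\epsilon_p=\bigl(\frac{D_K}{p}\bigr)$ and $x_K=\mathrm{Tr}_{H_1/K}x_0$. The specialization maps $\mathrm{sp}_q$ of (F2) and (F3) take it to a compatible sequence on $X_{mq}$, respectively on one copy of $X_{m/q}$, and they commute with the Galois and Hecke actions. See \cite[\S2]{BD96}, \cite[\S\S8--9]{BD05} and \cite[Thm.~3.1]{Zha}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
\emph{Step 1: level raising modulo $\varpi^n$.} By induction on $\nu(m)$ we construct isomorphisms
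\[
\phi_m:\cM_m/\cI\simeq W_n\quad(\nu(m)\text{ even}),\qquad
\phi_m:\cM_m/\cI\simeq\sO/\varpi^n\quad(\nu(m)\text{ odd}),
\]
those of the first kind being $G_\bQ$-equivariant. Each is unique up to a unit. The parametrization gives a surjection $\phi_1$, which is bijective by (F1). For $\nu(m)$ even and an extension $F$ of $\bQ$, let $\delta_m:J_m(F)\otimes\sO\to\rH^1(F,W_n)$ be the Kummer map followed by $\phi_m$. It factors through the quotient by $\cI$.

Suppose that $\nu(m)$ is even, that $\phi_m$ is given, and that $q\mid Q/m$. By Lang's theorem, $\delta_m$ induces a surjection $J_m(\bF_{q^2})\otimes\sO\to\rH^1_\unr(K_q,W_n)\simeq\sO/\varpi^n$. Composing with (F2) gives a surjection $\cM_{mq}/\cI\to\sO/\varpi^n$, which is bijective by (F1). Thus $\phi_{mq}$ exists. On CM divisors over $K_q$ we have, up to a fixed unit,
\begin{equation}\label{eq:second}
\delta_m=\phi_{mq}\circ\mathrm{sp}_q.
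\end{equation}

Suppose next that $\nu(m)$ is even, that $q\mid m$, and that $\phi_{m/q}$ is given. Since $a_q\equiv\pm(q+1)$ and $q+1$ is a unit, (F3) shows that either copy of $\cM_{m/q}/\cI\simeq\sO/\varpi^n$ maps isomorphically onto $(\Phi_q\otimes\sO)/\cI$. The latter is a $\mathbb T_m$-module, so $\mathbb T_m/\cI=\sO/\varpi^n$. By (F1) and the Eichler--Shimura relation, $\cM_m/\cI$ is then free of rank two over $\sO/\varpi^n$, with the same traces as $W_n$. As $\rhobar$ is absolutely irreducible, the two are isomorphic \cite{Car}. Thus $\phi_m$ exists.

For $\ell\mid N^-m$, write $J_m(K_\ell)=(Y\otimes K_\ell^\times)/Y'$, with lattices $Y$ and $Y'$. Let $W_n^+\simeq(\sO/\varpi^n)(1)$ be the toric line of $W_n$ if $\ell\mid N^-$, and the summand defining $\rH^1_\ord$ if $\ell\mid m$. Then $\phi_m$ maps $Y\otimes\sO(1)$ into $W_n^+$. This is clear if $\ell^2\not\equiv1\pmod p$; otherwise $W_n^+$ is the module of inertia invariants, by $\heartsuit$(ii). Hence $\delta_m$ is induced by
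\begin{equation}\label{eq:toric}
Y\otimes K_\ell^\times\otimes\sO\longrightarrow\rH^1(K_\ell,Y\otimes\sO(1))\longrightarrow\rH^1(K_\ell,W_n^+).
\end{equation}
For $\ell=q\mid m$, the map $Y\otimes\sO(1)\to W_n^+$ is onto, since $G_{K_q}$ acts trivially on the quotient of $W_n$ by its image. So \eqref{eq:toric} is onto, and it factors through the valuation on $K_q^\times$. Thus $\delta_m$ induces an isomorphism $(\Phi_q\otimes\sO)/\cI\simeq\rH^1_\ord(K_q,W_n)$. On the CM divisors of (F4) we get, up to a fixed unit,
\begin{equation}\label{eq:first}
\delta_m=\phi_{m/q}\circ\mathrm{sp}_q.
\end{equation}
By the uniqueness of the $\phi_m$, the identities \eqref{eq:second} and \eqref{eq:first} hold for all the relevant pairs $(m,q)$.

\emph{Step 2: the elements.} By (F4), the divisors $\tilde x_k=\alpha^{-k}(x_k-\alpha^{-1}x_{k-1})$ are norm-compatible modulo $\cI$. Choose $k\geqslant1$ with $K_n\subset H_{p^k}$, and put
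\[
\kappa(m)=\delta_m\bigl(\mathrm{Tr}_{H_{p^k}/K_n}\tilde x_k\bigr),\qquad
\lambda(m)=\sum_{\sigma\in\Gal(H_{p^k}/K)}\phi_m(\sigma^{-1}\tilde x_k)\,\sigma|_{K_n}.
\]
Changing the sequence $(x_k)$ multiplies these by an element of $\pm G_n$. For $m=1$ we use the sequence that defines $\kappa_\infty$. The primes dividing $Q$ split completely in $H_{p^k}/K$, so (a) and (b) follow from \eqref{eq:first}, \eqref{eq:second} and (F4).

Since $[H_p:H_1]=p-\epsilon_p$, the last relation in (F4) shows that the augmentation of $\lambda(m)$ is
\[
(1-\alpha^{-1})(1-\epsilon_p\alpha^{-1})\,\phi_m(x_K).
\]
The first two factors are units because $p$ is non-anomalous. By (F1), the reductions of $\phi_m$ and $\phi_g$ are nonzero multiples of each other. This proves (c).

\emph{Step 3: the local conditions.} It remains to see that $\kappa(m)$ lies in $\rH^1_f$ at each place $w\nmid m$.

If $w\nmid N$, then $J_m$ and $A_f$ have good reduction at $w$, so their Kummer images are the flat cohomology groups of their torsion subgroup schemes. The map $J_m[p^n]\otimes\sO\to W_n$ extends to these group schemes; at $p$ this is Raynaud's full faithfulness theorem over $\bZ_p$ \cite{Ray}. The claim follows in this case.

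If $w$ lies over $\ell\mid N^-$, it follows from \eqref{eq:toric}, because the uniformization of $A_f$ identifies $\rH^1_f(K_\ell,W_n)$ with the image of $\rH^1(K_\ell,W_n^+)$.

If $w\mid N^+$, then $K_{\infty,w}/K_w$ is the unramified $\bZ_p$-extension. Let $I_w$ be the inertia group. The group $\rH^1(I_w,W_n)$ is finite, so far enough up the tower corestriction acts on its invariants as multiplication by $p$. Since $\kappa(m)$ is a corestriction from every layer of $K_\infty$, it is unramified at $w$. Lemma~\ref{lem:local}(a) completes the proof.
\end{proof}

\begin{thebibliography}{How04b}

\bibitem[Ber95]{Ber} M.~Bertolini, \emph{Selmer groups and Heegner points in anticyclotomic $\bZ_p$-extensions}, Compositio Math. \textbf{99} (1995).

\bibitem[BD94]{BD94} M.~Bertolini and H.~Darmon, \emph{Derived heights and generalized Mazur--Tate regulators}, Duke Math. J. \textbf{76} (1994).

\bibitem[BD96]{BD96} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996).

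\bibitem[BD05]{BD05} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\bZ_p$-extensions}, Ann. of Math. \textbf{162} (2005).

\bibitem[BLV]{BLV} M.~Bertolini, M.~Longo and R.~Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.

\bibitem[BCK21]{BCK} A.~Burungale, F.~Castella and C.-H.~Kim, \emph{A proof of Perrin-Riou's Heegner point main conjecture}, Algebra Number Theory \textbf{15} (2021).

\bibitem[BCS25]{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. (2025).

\bibitem[Car94]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994).

\bibitem[Cas17]{Cas} F.~Castella, \emph{$p$-adic heights of Heegner points and Beilinson--Flach classes}, J. Lond. Math. Soc. \textbf{96} (2017).

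\bibitem[CS]{CS} F.~Castella and T.~Sano, \emph{On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type}, arXiv:2611.34704.

\bibitem[CH15]{CH} M.~Chida and M.-L.~Hsieh, \emph{On the anticyclotomic Iwasawa main conjecture for modular forms}, Compos. Math. \textbf{151} (2015).

\bibitem[CV07]{CV} C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320}, 2007.

\bibitem[DLV]{DLV} E.~Da~Ronche, M.~Longo and S.~Vigni, \emph{Higher Fitting ideals and the structure of anticyclotomic Shafarevich--Tate groups}, arXiv:2603.12357.

\bibitem[DT94]{DT} F.~Diamond and R.~Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. \textbf{115} (1994).

\bibitem[GP12]{GP} B.~Gross and J.~Parson, \emph{On the local divisibility of Heegner points}, in: Number theory, analysis and geometry, Springer, 2012.

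\bibitem[Hel07]{Hel} D.~Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. \textbf{160} (2007).

\bibitem[How04a]{How04a} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004).

\bibitem[How04b]{How04b} B.~Howard, \emph{Iwasawa theory of Heegner points on abelian varieties of $\mathrm{GL}_2$ type}, Duke Math. J. \textbf{124} (2004).

\bibitem[How06]{How06} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. \textbf{597} (2006).

\bibitem[MR04]{MR04} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MR05]{MR05} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem[MR16]{MR16} B.~Mazur and K.~Rubin, \emph{Controlling Selmer groups in the higher core rank case}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016).

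\bibitem[Mil06]{Mil} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Nek06]{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[PR87]{PR} B.~Perrin-Riou, \emph{Fonctions $L$ $p$-adiques, th\'eorie d'Iwasawa et points de Heegner}, Bull. Soc. Math. France \textbf{115} (1987).

\bibitem[PW11]{PW} R.~Pollack and T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. \textbf{147} (2011).

\bibitem[Ray74]{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\bibitem[Rib90]{Rib} K.~Ribet, \emph{On modular representations of $\Gal(\overline{\bQ}/\bQ)$ arising from modular forms}, Invent. Math. \textbf{100} (1990).

\bibitem[SU14]{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014).

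\bibitem[Swe]{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, arXiv:2012.11771.

\bibitem[Wan21]{Wan} X.~Wan, \emph{Heegner point Kolyvagin system and Iwasawa main conjecture}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021).

\bibitem[Zan19]{Zan} M.~Zanarella, \emph{On Howard's main conjecture and the Heegner point Kolyvagin system}, preprint, 2019.

\bibitem[Zha14]{Zha} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014).

\end{thebibliography}

\end{document}
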